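\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}

\def\newspan{\operatorname{span}}
\def\Prim{\operatorname{Prim}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\TT{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Ideals and rigidity for semigroups of partial isometries]
{Ideals and rigidity for the $C^*$-algebras\\ of ordered semigroups of partial isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a totally ordered abelian group. The crossed product $B_{\Gamma^+}\times_\tau\Gamma^+$ is universal for representations of $\Gamma^+$ by partial isometries, and Lindiarni and Raeburn proved a structure theorem for it when $\Gamma\subset\R$. We find all its ideals, with no hypothesis on the order or the cardinality of $\Gamma$, by listing the primitive ideals and giving an explicit subbase for their topology. We deduce the structure theorem for every $\Gamma$, decide when every irreducible representation is a truncated shift, and prove that the Morita equivalence class of the crossed product determines the ordered group $\Gamma$.
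\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a totally ordered abelian group, and let $\A_\Gamma$ be the partial-isometric crossed product $B_{\Gamma^+}\times_\tau\Gamma^+$ of Lindiarni and Raeburn \cite{lr}. It is the universal $C^*$-algebra generated by a semigroup $\{v_s:s\in\Gamma^+\}$ of partial isometries. The main structure theorem of \cite{lr} assumes that $\Gamma\subset\R$. It exhibits two Toeplitz quotients of $\A_\Gamma$ and, in their common kernel, a chain of ideals whose jumps are algebras of compact operators. Here we drop the assumption on $\Gamma$ and determine all the ideals. There are three main results.

The first is a description of $\Prim\A_\Gamma$ (Theorem~\ref{main}). Every convex subset $C$ of $\Gamma$ carries a semigroup of truncated shifts, which can be twisted by a character of the stabiliser of $C$. We show that every prime ideal is the kernel of one of these representations, and we list the kernels without repetition. A primitive ideal is determined by the character and by the answers to four questions about the images $V_s$ of the generators: which $V_s$ are coisometries, which are isometries, which are zero, and for which $t$ there is a decomposition $t=a+b$ with $(1-V_aV_a^*)(1-V_b^*V_b)\neq0$. The same data give a subbase for the topology. The structure theorem of \cite{lr} follows for every $\Gamma$ (Theorem~\ref{structure}). Our result says more even for dense subgroups of $\R$, where there is a continuum of maximal ideals which the jumps in that theorem do not detect (Example~\ref{real}).

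The second concerns representations. By a theorem of Halmos and Wallen \cite{hw}, an irreducible power partial isometry is a scalar of modulus one, a forward or backward shift, or a truncated shift. Theorem~\ref{main} says that the analogue for $\Gamma^+$ always holds up to weak equivalence. We prove that it holds up to unitary equivalence exactly when every quotient of $\Gamma$ by a proper order ideal has a least positive element (Theorem~\ref{typeI}).

The third is that $\A_\Gamma$ and $\A_\Lambda$ are Morita equivalent only if $\Gamma$ and $\Lambda$ are isomorphic as ordered groups (Theorem~\ref{rigid}). We prove the same for the Toeplitz algebras $\TT(\Gamma)$. For isomorphisms between the Toeplitz algebras of subgroups of $\R$, this is due to Douglas \cite{d}.

Several parts of this picture were known. The algebra $\A_\Z$ is analysed in \cite{hr} and \cite[\S6]{lr}, and its primitive ideals in \cite{az}. Adji and Raeburn parametrised the primitive ideals of the quotient $\TT(\Gamma)$ \cite{ar}, and the topology was found there and in \cite{arr} under restrictions on the chain of order ideals; Corollary~\ref{toeplitz} needs no restriction. Zahmatkesh realised partial-isometric crossed products as full corners in crossed products by $\Gamma$ \cite{z}, and Starling and Tolich studied semigroups of partial isometries through inverse semigroups \cite{st}. For countable $\Gamma$, the general theorems of Williams \cite{w} and of Christensen and Neshveyev \cite{cn} can therefore be used to present $\Prim\A_\Gamma$ as a space of quasi-orbits; \cite{cn} also describes the topology on the induced primitive ideals without countability assumptions. What Theorem~\ref{main} adds is the computation of this space and of its topology, and a proof that there are no further prime ideals when $\Gamma$ is uncountable. Two of our lemmas adapt standard arguments from \cite{elq} and \cite{w,cn}, as we indicate when we reach them.

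\smallskip

In \S\ref{prelim} we set up a diagonal subalgebra of $\A_\Gamma$ and the truncated shifts. In \S\ref{convex} we classify convex sets up to limits of translates; the key is that intervals which meet in pairs have a common point. The main theorem is proved in \S\ref{ideals}, and applied to the structure and representations of $\A_\Gamma$ in \S\ref{applications}. The final section recovers $\Gamma$ from $\A_\Gamma$.

\subsection*{Conventions}
The groups $\Gamma$ and $\Lambda$ are nonzero totally ordered abelian groups of any cardinality. For $Y\subset\Gamma$ we put $Y^+=\{y\in Y:y\geq0\}$, and $x>Y$ means that $x>y$ for all $y\in Y$. An \emph{order ideal} is a convex subgroup. The order ideals form a chain, and the quotients by them are totally ordered, hence torsion-free. We call $\Gamma$ \emph{discrete} if it has a least positive element, which we denote by $\delta$, and \emph{dense} otherwise. In a dense group, for each $u>0$ there exists $w>0$ with $2w\leq u$. A \emph{cut} is a set $L\subset\Gamma$ such that $0\in L$ and $L-\Gamma^+=L$; we allow $L=\Gamma$. Its stabiliser $M(L)=\{g:L+g=L\}$ is an order ideal. Ideals in $C^*$-algebras are closed and two-sided, and prime ideals are proper.

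\section{Preliminaries}\label{prelim}

\subsection{The universal semigroup}
We use two facts about $\A=\A_\Gamma$. First, it is generated by partial isometries $v_s$, $s\in\Gamma^+$, with $v_0=1$ and $v_sv_t=v_{s+t}$, and is universal for such families (\cite[Proposition~9.6]{f}, \cite[\S5]{lr}). Second, the projections $v_s^*v_s$ and $v_tv_t^*$ all commute, and each of these two families is decreasing (see \cite[Proposition~3.2]{lr} and its proof). The first fact gives a continuous action $\gamma$ of $\hat\Gamma$ such that $\gamma_\chi(v_s)=\chi(s)v_s$.

Put $v_{-s}=v_s^*$ for $s>0$, and $p_g=v_g^*v_g$ for $g\in\Gamma$. Let $\D$ be the commutative $C^*$-algebra generated by the $p_g$.

\begin{lemma}\label{relations}
For $g,h\in\Gamma$ we have $v_gv_h=v_{g+h}p_h$ and $p_gv_h=v_hp_{g+h}$. Hence $\A=\overline{\newspan}\{v_gd:g\in\Gamma,\ d\in\D\}$.
\end{lemma}

\begin{proof}
The first formula is clear if $g$ and $h$ have the same sign. Suppose they have opposite signs, and put $k=g+h$. If $|g|\geq|h|$, then $v_g=v_kv_{-h}$, so $v_gv_h=v_kp_h$. If $|g|<|h|$, then $v_h=v_{-g}v_k$, and since $p_{-g}$ commutes with $v_kv_k^*$,
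\[
v_gv_h=p_{-g}v_k=v_kv_k^*p_{-g}v_k=v_kp_h.
\]
Two applications of the first formula give $p_gv_h=v_{-g}v_{g+h}p_h=v_hp_{g+h}$. The two formulas show that the span is a $*$-algebra.
\end{proof}

\subsection{Truncated shifts}
Let $C\subset\Gamma$ be nonempty and convex. Its stabiliser $G(C)=\{g:C+g=C\}$ is an order ideal. For each order ideal $I\subset G(C)$ and each $\chi\in\hat\Gamma$, there is a representation $\pi^I_{C,\chi}$ of $\A$ on $\ell^2(C/I)$ such that
\[
\pi^I_{C,\chi}(v_g)\varepsilon_{x+I}=
\begin{cases}
\chi(g)\varepsilon_{x+g+I}&\text{if $x+g\in C$,}\\
0&\text{otherwise;}
\end{cases}
\]
the semigroup law holds because $C$ is convex. Each basis vector is cyclic, and translating $C$ gives an equivalent representation. We write $\pi_{C,\chi}$ when $I=G(C)$, and put $P(C,\chi)=\ker\pi_{C,\chi}$.

Let $\Omega$ be the set of convex subsets of $\Gamma$ which contain $0$. It is a closed subspace of $\{0,1\}^\Gamma$.

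\begin{lemma}\label{diagonal}
We can identify $\D$ with $C(\Omega)$ so that $p_g$ is the characteristic function of $\{C:g\in C\}$. For $d\in\D$ and $C\in\Omega$, we then have
\begin{equation}\label{conj}
(v_h^*dv_h)(C)=\begin{cases}d(C-h)&\text{if $h\in C$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For every nonempty convex $C$ we have $\pi^I_{C,\chi}(d)\varepsilon_{x+I}=d(C-x)\varepsilon_{x+I}$, and $\pi_{C,\chi}$ is irreducible.
\end{lemma}

\begin{proof}
Since $p_0=1$ and the families $p_s$, $p_{-s}$ are decreasing, each character $\omega$ of $\D$ gives an element $\{g:\omega(p_g)=1\}$ of $\Omega$. This embeds the spectrum of $\D$ in $\Omega$. The vector $\varepsilon_{x+I}$ is a joint eigenvector for $\pi^I_{C,\chi}(\D)$ corresponding to $C-x$, so the embedding is onto. Both sides of \eqref{conj} are $*$-homomorphisms in $d$, and they agree on each $p_g$ by Lemma~\ref{relations}. Distinct cosets $x+G(C)$ give distinct points $C-x$. So an operator which commutes with $\pi_{C,\chi}(\D)$ is diagonal, and if it also commutes with the shifts, it is scalar.
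\end{proof}

A subset $F$ of $\Omega$ is \emph{invariant} if $C\in F$ and $h\in C$ imply $C-h\in F$. For $U\subset\Omega$, we write $[U]$ for the set of $C\in\Omega$ which have a translate in $U$. It is invariant, and is open if $U$ is.

\subsection{Toeplitz algebras}
The Toeplitz algebra $\TT(\Gamma)$ is generated by the isometries $T_s=\pi_{\Gamma^+,1}(v_s)$ on $\ell^2(\Gamma^+)$. Murphy proved that it is universal for isometric representations of $\Gamma^+$, and that there is an exact sequence
\[
0\longrightarrow\mathcal C_\Gamma\longrightarrow\TT(\Gamma)\overset{\psi_T}{\longrightarrow}C(\hat\Gamma)\longrightarrow0
\]
in which $\mathcal C_\Gamma$ is the commutator ideal and $\psi_T(T_s)$ is the evaluation map $\epsilon_s$ \cite{m}. As in \cite{lr}, $\psi_{T^*}$ is the surjection with $\psi_{T^*}(T_s)=\epsilon_{-s}$, and $\phi_T,\phi_{T^*}:\A\to\TT(\Gamma)$ are the surjections with $\phi_T(v_s)=T_s$ and $\phi_{T^*}(v_s)=T_s^*$. Their kernels are
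\[
P_+:=P(\Gamma^+,1)\quad\text{and}\quad P_-:=P(-\Gamma^+,1).
\]

\section{Convex sets}\label{convex}

\begin{definition}
The \emph{profile} of a nonempty convex set $C$ is the quadruple $(H(C),K(C),D(C),E(C))$, where $H(C)$ and $K(C)$ are the order ideals with
\[
H(C)^+=\{u\geq0:C-u\subset C\},\qquad K(C)^+=\{u\geq0:C+u\subset C\},
\]
and
\[
D(C)=\{y-x:x,y\in C,\ x\leq y\},\qquad E(C)=\{y-x:x<C<y\}.
\]
A \emph{test} is a condition on a profile $(H,K,D,E)$ which has one of the forms
\[
t\notin H,\qquad t\notin K,\qquad t\in D,\qquad t\in E
\]
for a fixed $t\in\Gamma^+$.
\end{definition}

Thus $H(C)$ and $K(C)$ stabilise the two ends of $C$, and $G(C)=H(C)\cap K(C)$. The sets $D(C)$ and $E(C)$ measure the length of $C$ from inside and from outside. Translation preserves the profile, and passing to $-C$ swaps $H$ and $K$. A profile is determined by the tests which it passes, and the sets in $\Omega$ which pass a given test form an open invariant subset. The next lemma shows that these subsets generate all the open invariant subsets.

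\begin{lemma}\label{helly}
The space $\Omega$ has a basis of clopen sets $U$ for which $[U]$ consists of the sets in $\Omega$ passing finitely many specified tests.
\end{lemma}

\begin{proof}
By convexity there is a basis consisting of the sets
\[
U=\{C:-a\in C,\ b\in C,\ -a-u\notin C,\ b+w\notin C\},
\]
where $a,b\geq0$, $u,w>0$, and either or both of the last two conditions may be absent. Fix $C$, and put $C^\uparrow=C+\Gamma^+$ and $C^\downarrow=C-\Gamma^+$. Then $C-x\in U$ if and only if $x$ belongs to all four of
\begin{align*}
Y_1&=\{x:x-a\in C^\uparrow\},& Y_2&=\{x:x+b+w\notin C^\downarrow\},\\
Y_3&=\{x:x+b\in C^\downarrow\},& Y_4&=\{x:x-a-u\notin C^\uparrow\}.
\end{align*}
The sets $Y_1$ and $Y_2$ are upward closed, so one contains the other; likewise for the downward closed sets $Y_3$ and $Y_4$. So there is such an $x$ if and only if $Y_1\cap Y_3$, $Y_1\cap Y_4$, $Y_2\cap Y_3$ and $Y_2\cap Y_4$ are all nonempty. These four conditions say, respectively, that
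\[
a+b\in D(C),\quad u\notin H(C),\quad w\notin K(C),\quad a+b+u+w\in E(C).
\]
If a condition in $U$ is absent, we omit $Y_4$ or $Y_2$ and the tests involving it.
\end{proof}

\begin{lemma}\label{constraints}
Let $C$ be a nonempty convex set with profile $(H,K,D,E)$.

\textnormal{(a)} The set $D$ is an initial segment of $\Gamma^+$, and $E$ is a final segment disjoint from $D$. Both $D-\Gamma^+$ and $E$ are invariant under translation by $H+K$.

\textnormal{(b)} If $w>H+K$, then there exists $s\in D$ with $s+2w\in E$.

\textnormal{(c)} If $u>H$ and $n\in\Gamma^+\setminus D$, then $n+u\in E$.
\end{lemma}

\begin{proof}
The first sentence of (a) is clear. Let $k\in K^+$. If $y\in C$ then $y+k\in C$, and if $y>C$ then $y-k>C$. This gives invariance under $K$, and $H$ is handled symmetrically. For (b), choose $x,y\in C$ with $x-w<C<y+w$. Replacing $x$ by $\min\{x,y\}$, we may assume that $x\leq y$, and then $s=y-x$ works. For (c), choose $x\in C$ with $x-u<C$, and note that $x+n>C$.
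\end{proof}

We now list representatives for the profiles.

\begin{definition}\label{standard}
The \emph{standard} convex sets are the following.

(1) The sets $C(H,L)=(H+\Gamma^+)\cap L$, where $L$ is a cut and $H$ is an order ideal contained in $M(L)$.

(2) The sets $-C(H,L)$, where $L$ is a cut and $H$ is an order ideal properly contained in $M(L)$.

(3) The sets $C^\circ(M,s)=\{x:M<x<s+M\}$, where $M$ is a proper order ideal, $\Gamma/M$ is dense, and $s+M$ is a positive element of $\Gamma/M$.
\end{definition}

Their profiles can be read off from the definitions. With $M=M(L)$, the set $C(H,L)$ has profile $(H,M,L^+,E)$, where $E=\{y+a:y\notin L,\ a>H\}$. If $H\neq M$, then $E=\Gamma\setminus L$. If $H=M$, then $E$ is obtained from $\Gamma\setminus L$ by removing its least $M$-coset, if there is one. The set $C^\circ(M,s)$ has profile $(M,M,L^+,\Gamma\setminus L)$, where $L=\{x:x<s+M\}$; here $\Gamma\setminus L$ does have a least coset. In particular, distinct standard sets have distinct profiles.

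We say that a nonempty closed invariant set $F\subset\Omega$ is \emph{irreducible} if any two of its nonempty, relatively open, invariant subsets meet.

\begin{prop}\label{generic}
Let $F$ be irreducible. There is a unique standard set $C_0$ which passes precisely those tests that are passed by some member of $F$. The translates of $C_0$ which lie in $\Omega$ form a dense subset of $F$.
\end{prop}

\begin{proof}
Let $H$ and $K$ be the intersections of the $H(C)$ and of the $K(C)$ over $C\in F$, and let $D$ and $E$ be the unions of the $D(C)$ and of the $E(C)$. We need a standard set with profile $(H,K,D,E)$. Irreducibility says:
\begin{itemize}
\item[($*$)] any finitely many tests passed by $(H,K,D,E)$ are all passed by a single member of $F$.
\end{itemize}
Replacing $F$ by $\{-C:C\in F\}$ if necessary, we may assume that $H\subset K$. Put $M=K$ and $L=D-\Gamma^+$. By ($*$) and Lemma~\ref{constraints}, $L$ and $E$ are disjoint unions of $M$-cosets, and
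\begin{equation}\label{close}
\text{for each $w>M$ there exists $s\in D$ with $s+2w\in E$.}
\end{equation}
It follows that $M(L)=M$. Let $N=\Gamma\setminus(L\cup E)$, which is an initial segment of $\Gamma\setminus L$.

Suppose that $H\neq M$. Choose $u\in M^+\setminus H$ and $C\in F$ with $u>H(C)$. For $n\notin L$, Lemma~\ref{constraints}(c) gives $n+u\in E$, and so $n\in E$. Thus $N$ is empty, and $C_0=C(H,L)$ has the required profile.

Now suppose that $H=M$. If $M=\Gamma$, we take $C_0=\Gamma=C(\Gamma,\Gamma)$. Next, let $\Gamma/M$ be discrete, with least positive element $w+M$. Since $L+w\neq L$, there is a largest coset $s+M$ in $L$, and we may take $s\in D$. By \eqref{close}, $s+2w\in E$. If $s+w$ were in $E$, then ($*$) would give a convex union $C$ of $M$-cosets with $s\in D(C)$ and $s+w\in E(C)$. This is impossible, because an element below $C$ and an element above $C$ differ by at least $s+2w$ modulo $M$. So $N$ is the least coset outside $L$, and we take $C_0=C(M,L)$.

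Finally, let $\Gamma/M$ be dense. If $n,n'\in N$ and $n'-n>M$, we can choose $w>M$ with $2w\leq n'-n$, and then \eqref{close} forces $n'\in E$. So $N$ is either empty or the least coset outside $L$. We take $C_0=C(M,L)$, unless $N$ is empty and there is a least coset $s+M$ outside $L$; in that case we take $C_0=C^\circ(M,s)$.

For the last assertion, let $U$ be as in Lemma~\ref{helly}. Then $U$ meets $F$ if and only if $[U]$ does. By ($*$), this happens if and only if $C_0$ passes the tests defining $[U]$, that is, if and only if $U$ contains a translate of $C_0$.
\end{proof}

\section{The ideals of $B_{\Gamma^+}\times_\tau\Gamma^+$}\label{ideals}

Let $P$ be a prime ideal of $\A$, and write $V_s=v_s+P$. The \emph{profile} of $P$ consists of the order ideals $H(P)$, $K(P)$ and the sets $D(P)$, $E(P)$ given by
\begin{gather*}
H(P)^+=\{u\geq0:V_uV_u^*=1\},\qquad K(P)^+=\{u\geq0:V_u^*V_u=1\},\\
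D(P)=\{s\geq0:V_s\neq0\},\\
E(P)=\{a+b:a,b>0,\ (1-V_aV_a^*)(1-V_b^*V_b)\neq0\}.
\end{gather*}
Put $G(P)=H(P)\cap K(P)$. For $g\in G(P)^+$, the unitary $V_g$ commutes with every $V_s$, and hence is central. The centre of a unital prime $C^*$-algebra is trivial, so there is a character $\chi_P$ of $G(P)$ such that $V_g=\chi_P(g)1$ for $g\in G(P)$. By Lemma~\ref{diagonal}, the ideal $P(C,\chi)$ has the same profile as $C$, and its character is $\chi|_{G(C)}$.

\begin{thm}\label{main}
Let $\Gamma$ be any totally ordered abelian group.

\textnormal{(a)} Every prime ideal of $\A_\Gamma$ is primitive, and is determined by its profile and its character. The map $(C,\chi|_{G(C)})\mapsto P(C,\chi)$ is a bijection of
\[
\bigsqcup_{C\ \mathrm{standard}}\widehat{G(C)}
\]
onto $\Prim\A_\Gamma$.

\textnormal{(b)} The topology of $\Prim\A_\Gamma$ has a subbase consisting of the sets
\[
\{P:t\notin H(P)\},\quad\{P:t\notin K(P)\},\quad\{P:t\in D(P)\},\quad\{P:t\in E(P)\}
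\]
for $t\in\Gamma^+$, together with the sets
\[
X(g,O)=\{P:g\notin G(P)\}\cup\{P:g\in G(P)\text{ and }\chi_P(g)\in O\}
\]
for $g\in\Gamma$ and $O$ open in $\T$.

\textnormal{(c)} Primitive ideals $P$ and $Q$ satisfy $P\subset Q$ if and only if
\[
H(P)\subset H(Q),\quad K(P)\subset K(Q),\quad D(P)\supset D(Q),\quad E(P)\supset E(Q)
\]
and $\chi_Q$ extends $\chi_P$.
\end{thm}

The lattice of ideals of a $C^*$-algebra is isomorphic to the lattice of open subsets of its primitive ideal space, so (a) and (b) describe every ideal of $\A_\Gamma$. We prove the theorem in three steps. The compression argument in the first is the usual one for topologically free partial actions; compare \cite{elq}.

\begin{lemma}\label{prime}
Each prime ideal $P$ has the profile of a unique standard set, and $P$ is determined by its profile and $\chi_P$.
\end{lemma}

\begin{proof}
Let $F\subset\Omega$ be the nonempty closed set such that $P\cap\D=\{d:d|_F=0\}$. It is invariant by \eqref{conj}. If clopen sets $U$ and $U'$ both meet $F$, then since $P$ is prime, Lemma~\ref{relations} gives $g$ such that $1_Uv_g1_{U'}\notin P$. Thus $v_g^*1_Uv_g1_{U'}$ does not vanish on $F$, and by \eqref{conj} some member of $F\cap U'$ has a translate in $U$. So $F$ is irreducible. The profile of $P$ passes a test if and only if some member of $F$ does. Proposition~\ref{generic} now gives the first assertion, and shows that the profile of $P$ determines $F$.

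Write $G=G(P)$, and let $J\subset P$ be the ideal generated by
\[
\{d\in\D:d|_F=0\}\cup\{v_g-\chi_P(g)1:g\in G\}.
\]
It suffices to prove that $J=P$. The ideal $J$ is invariant under $\gamma_\psi$ for $\psi$ in the compact group $G^\perp$. Averaging over $G^\perp$ gives a faithful conditional expectation $\Phi$ on $\A/J$. For a finite sum $a=\sum_gv_gd_g$, we have
\[
\Phi(a+J)=d+J,\quad\text{where }d=\sum_{g\in G}\chi_P(g)d_g,
\]
and $\|d+J\|=\|d|_F\|$.

For $g\notin G$, the set $\{C\in F:g\notin G(C)\}$ is nonempty, relatively open and invariant. It is dense in $F$: if $U$ is open and meets $F$, then the set meets $[U]$ by irreducibility, and so meets $U$. Given $\eta>0$, we can therefore find $C\in F$ such that $|d(C)|>\|d|_F\|-\eta$ and $C-g\neq C$ for each of the finitely many $g\notin G$ occurring in $a$. By \eqref{conj}, every sufficiently small clopen neighbourhood $U$ of $C$ satisfies $(v_g^*1_Uv_g)1_U=0$, and hence $1_Uv_g1_U=0$, for these $g$. Then
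\[
\|a+P\|\geq\|1_Ua1_U+P\|=\|1_Ud+P\|\geq|d(C)|>\|\Phi(a+J)\|-\eta.
\]
By continuity, $\|\Phi(a+J)\|\leq\|a+P\|$ for every $a\in\A$. So $a\in P$ implies $\Phi(a^*a+J)=0$, and $a\in J$ because $\Phi$ is faithful.
\end{proof}

Every character of a subgroup extends to $\Gamma$, so Lemma~\ref{prime} proves part (a) of the theorem. The next lemma is an instance of the continuity of induction, and its proof is a specialisation of the known one \cite{w,cn}.

\begin{lemma}\label{continuous}
The map $(C,\chi)\mapsto P(C,\chi)$ from $\Omega\times\hat\Gamma$ to $\Prim\A$ is continuous.
\end{lemma}

\begin{proof}
Suppose that $(C_i,\chi_i)\to(C,\chi)$ and that an ideal $J$ lies in every $P(C_i,\chi_i)$. We must show that $J\subset P(C,\chi)$. Let $\omega^I_{C,\chi}$ be the vector state of $\pi^I_{C,\chi}$ at the coset $I$, so that
\[
\omega^I_{C,\chi}(v_gd)=1_I(g)\chi(g)d(C).
\]
After passing to a subnet, the groups $G(C_i)$ converge in $\{0,1\}^\Gamma$ to an order ideal $I\subset G(C)$. Then $\omega^{G(C_i)}_{C_i,\chi_i}\to\omega^I_{C,\chi}$ in the weak$^*$ topology. So $\omega^I_{C,\chi}$ vanishes on $J$, and by cyclicity so does $\pi^I_{C,\chi}$.

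Now take a F\o lner net $\{Y_j\}$ in the abelian group $G(C)/I$. The vector state of $\pi^I_{C,\chi}$ at $|Y_j|^{-1/2}1_{Y_j}$ sends $v_gd$ to
\[
\chi(g)d(C)\,\frac{|Y_j\cap(Y_j+g)|}{|Y_j|}.
\]
The fraction is $0$ if $g\notin G(C)$, and tends to $1$ if $g\in G(C)$. So these states converge to $\omega^{G(C)}_{C,\chi}$, which therefore vanishes on $J$. By cyclicity again, $J\subset P(C,\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(b)} and \textnormal{(c)}]
The sets in the first four families are open, because each consists of the $P$ which fail to contain a certain subset of $\A$. The set $\{P:g\in G(P)\}$ is closed. It is the primitive ideal space of a quotient in which $v_g$ is a central unitary, so $P\mapsto\chi_P(g)$ is continuous on it. Hence $X(g,O)$ is open.

Conversely, let $W$ be an open neighbourhood of $P=P(C,\chi)$, where $C\in\Omega$. By Lemma~\ref{continuous}, there are a neighbourhood $U$ of $C$ as in Lemma~\ref{helly} and a neighbourhood $N$ of $\chi$ such that $P(C',\psi)\in W$ for all $(C',\psi)\in U\times N$. We may assume that $N$ is the inverse image of an open subset of $\hat\Delta$ for a finitely generated subgroup $\Delta$ of $\Gamma$. The intersections of $\Delta$ with the order ideals of $\Gamma$ form a finite chain whose successive quotients are free abelian. So $\Delta$ has a basis $g_1,\dots,g_n$ such that each of these intersections is generated by the $g_i$ which it contains. Shrinking $N$, we may assume that $N=\{\psi:\psi(g_i)\in O_i\text{ for all }i\}$ with $O_i$ open in $\T$.

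Let $W'$ be the set of primitive ideals which pass the tests defining $[U]$ and belong to every $X(g_i,O_i)$. It contains $P$, and is a finite intersection of sets from our five families. Let $P(C',\chi')\in W'$. By Lemma~\ref{helly}, we can translate $C'$ so that $C'\in U$. By the choice of basis,
\[
G(C')+\Delta=G(C')\oplus\bigoplus_{g_i\notin G(C')}\Z g_i.
\]
So there exists $\psi\in\hat\Gamma$ which agrees with $\chi'$ on $G(C')$ and with $\chi$ at each $g_i\notin G(C')$. Then $\psi\in N$, and part (a) gives $P(C',\chi')=P(C',\psi)\in W$. Thus $W'\subset W$, and (b) holds.

Finally, $P\subset Q$ if and only if every subbasic open set containing $Q$ contains $P$. This gives (c).
\end{proof}

By (c), the primitive ideals which contain $P_+$ are those with $K(P)=\Gamma$, and they correspond to the standard sets $C(H,\Gamma)$. Thus we obtain the following.

\begin{cor}\label{toeplitz}
The space $\Prim\TT(\Gamma)$ consists of the pairs $(H,\chi)$, where $H$ is an order ideal and $\chi\in\hat H$. The sets $\{(H,\chi):g\in H,\ \chi(g)\in Y\}$, for $g\in\Gamma$ and $Y$ closed in $\T$, form a subbase for the closed sets. The maximal ideals are the pairs $(\Gamma,\chi)$, and their intersection is $\mathcal C_\Gamma$.
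\end{cor}

The closed intervals will play a special role. For $s\in\Gamma^+$, put $P_s=P([0,s],1)$. Its profile is $(0,0,[0,s],\{s+a+b:a,b>0\})$.

\begin{lemma}\label{intervals}
\textnormal{(a)} Each $Q\in\Prim\A$ is in the closure of $\{P_s:s\in D(Q)\}$.

\textnormal{(b)} The ideal $P_s$ is the only primitive ideal with $D=[0,s]$, and it is not in the closure of any other point. If $\Gamma$ is discrete, then $\{P_s\}$ is open.
\end{lemma}

\begin{proof}
Each $C\in\Omega$ is the limit of the intervals $[-a,b]$ which it contains, so (a) follows from Lemma~\ref{continuous}. A convex set with $D(C)=[0,s]$ is a translate of $[0,s]$. If $\Gamma$ is dense and $P_s$ is in the closure of $Q$, then $s\in D(Q)$ and $E(Q)\supset\{t:t>s\}$, so $D(Q)=[0,s]$. If $\Gamma$ is discrete, the only convex sets which pass both tests $s\in D$ and $s+2\delta\in E$ are the translates of $[0,s]$.
\end{proof}

\section{Structure and representations}\label{applications}

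We first show that \cite[Theorem~5.6]{lr} holds for every $\Gamma$. Let $\I=P_+\cap P_-$. For $s\in\Gamma^+$, let $\I_s$ be the intersection of $\I$ with the ideal generated by $\{v_t:t>s\}$, and let $\I_s^-$ be its intersection with the ideal generated by $v_s$. By \cite[Proposition~5.1]{lr}, these are the ideals with the same names in \cite{lr}. Note that $\I_0^-=\I$.

\begin{thm}\label{structure}
For every nonzero totally ordered abelian group $\Gamma$, there is a commutative diagram
\[
\begin{array}{ccccc}
\I&\longrightarrow&\ker\phi_{T^*}&\longrightarrow&\mathcal C_\Gamma\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
\ker\phi_T&\longrightarrow&\A_\Gamma&\overset{\phi_T}{\longrightarrow}&\TT(\Gamma)\\[2pt]
\big\downarrow&&\big\downarrow\rlap{$\scriptstyle\phi_{T^*}$}&&\big\downarrow\rlap{$\scriptstyle\psi_{T^*}$}\\[2pt]
\mathcal C_\Gamma&\longrightarrow&\TT(\Gamma)&\overset{\psi_T}{\longrightarrow}&C(\hat\Gamma)
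\end{array}
\]
whose rows and columns are short exact sequences. Moreover:

\textnormal{(a)} $\I_s^-/\I_s\cong\mathcal K(\ell^2([0,s]))$ for $s\geq0$, and in particular $\I/\I_0\cong\C$;

\textnormal{(b)} $\I_s^-=\bigcap_{0\leq t<s}\I_t$ for $s>0$;

\textnormal{(c)} $\I_s=\overline{\bigcup_{r>s}\I_r^-}$ for $s\geq0$.
\end{thm}

\begin{proof}
The hulls of $P_+$ and $P_-$ are $\{K=\Gamma\}$ and $\{H=\Gamma\}$. So the hull of $P_++P_-$ is $\{G=\Gamma\}$, and $P_++P_-$ is the kernel of $\psi_{T^*}\circ\phi_T=\psi_T\circ\phi_{T^*}$. The diagram is therefore the one formed by two ideals, their intersection, their sum and the corresponding quotients.

The open subset of $\Prim\A$ corresponding to $\I$ is $\{E\neq\emptyset\}$. Those for $\I_s^-$ and $\I_s$ are its intersections with $\{s\in D\}$ and $\{D\not\subset[0,s]\}$. This gives (c). By Lemma~\ref{intervals}(a), the closure of $\bigcup_{t<s}\{D\subset[0,t]\}$ is $\{s\notin D\}$, which gives (b). By Lemma~\ref{intervals}(b), the primitive ideal space of $\I_s^-/\I_s$ is the single point $P_s$. So $\pi_{[0,s],1}$ identifies $\I_s^-/\I_s$ with a nonzero simple ideal of $\pi_{[0,s],1}(\A)$. The latter algebra is irreducible and contains the rank-one projection $\pi_{[0,s],1}(p_s)$, so its only such ideal is $\mathcal K(\ell^2([0,s]))$.
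\end{proof}

\begin{example}\label{real}
Let $\Gamma$ be a dense subgroup of $\R$. Theorem~\ref{main} says that the primitive ideals are the characters in $\hat\Gamma$, the two ideals $P_\pm$, the ideals $P_s$ for $s\in\Gamma^+$, and
\[
P_s^\circ=P((0,s)\cap\Gamma,1)\ \ (0<s\in\Gamma),\qquad Q_\ell=P([0,\ell)\cap\Gamma,1)\ \ (0<\ell\in\R).
\]
Every $Q_\ell$ is maximal. For $0<s\in\Gamma$, the only primitive ideal which properly contains $P_s$ or $P_s^\circ$ is $Q_s$. All the $P_s$, $P_s^\circ$ and $Q_\ell$ belong to $\Prim\I$, whereas the subquotients in Theorem~\ref{structure}(a) account only for the $P_s$.

The topology here depends only on the ordered set $\Gamma^+$ and the abstract group $\Gamma$. Any two countable dense subsets of $(0,\infty)$ are related by an order automorphism of $(0,\infty)$. So the groups $\Z+\theta\Z$, for $\theta$ irrational, all give homeomorphic spaces $\Prim\A_\Gamma$.
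\end{example}

We now decide when the theorem of Halmos and Wallen extends to $\Gamma^+$. We use ``type I'' to mean that the range of every irreducible representation contains the compact operators.

\begin{thm}\label{typeI}
The following are equivalent:

\textnormal{(a)} $\Gamma/M$ is discrete for every proper order ideal $M$;

\textnormal{(b)} $\A_\Gamma$ is type I;

\textnormal{(c)} every irreducible representation of $\A_\Gamma$ is unitarily equivalent to some $\pi_{C,\chi}$.
\end{thm}

\begin{proof}
Assume (a), and consider $\pi=\pi_{C,\chi}$. If $G(C)=\Gamma$, then $\pi$ is one-dimensional. Otherwise let $w+G(C)$ be the least positive element of $\Gamma/G(C)$. Then $w\notin H(C)$ or $w\notin K(C)$, and accordingly $\pi(1-p_{-w})$ or $\pi(1-p_w)$ has rank one. By Theorem~\ref{main}(a), every primitive quotient of $\A$ thus has an ideal isomorphic to an algebra of compact operators, and (b) follows. If (b) holds, irreducible representations with the same kernel are equivalent, and Theorem~\ref{main}(a) gives (c).

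Suppose that $\Gamma/M$ is dense for some proper order ideal $M$. Choose $u_n>M$ with $2u_{n+1}\leq u_n$, and put $a_w=\sum_{k=1}^nw_ku_k$ for $w\in\{0,1\}^n$. For each $n$, the $2^n$ intervals $[a_w,a_w+u_n)$ are disjoint. Let $\pi=\pi_{M+\Gamma^+,1}$, which acts on $\ell^2((\Gamma/M)^+)$, and consider the isometries $S_t=\pi(v_t)$. The operators
\[
f_{w,w'}=S_{a_w}(1-S_{u_n}S_{u_n}^*)S_{a_{w'}}^*\qquad(w,w'\in\{0,1\}^n)
\]
are nonzero matrix units. So $f_n=2^{-n}\sum_{w,w'}f_{w,w'}$ is a nonzero projection, with range
\[
\Big\{\sum_wS_{a_w}\xi:\xi\in\ker S_{u_n}^*\Big\}.
\]
If $\xi\in\ker S_{u_{n+1}}^*$, then $\xi+S_{u_{n+1}}\xi\in\ker S_{u_n}^*$, and hence $f_{n+1}\leq f_n$. The states of $\pi(\A)$ which equal $1$ on every $f_n$ therefore form a nonempty closed face, and this face contains a pure state $\omega$. We have $\omega(f_{w,w})=\omega(f_nf_{w,w}f_n)=2^{-n}$.

The $f_{w,w}$ are the images of the mutually orthogonal projections $p_{-a_w}-p_{-a_w-u_n}$ in $\D$. So for every $n$, the probability measure on $\Omega$ defined by $\omega\circ\pi$ is carried by $2^n$ sets of measure $2^{-n}$, and it has no atoms. By Lemma~\ref{diagonal}, every vector state of a representation $\pi_{C,\chi}$ defines an atomic measure. Thus the GNS representation of $\omega\circ\pi$ violates (c).
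\end{proof}

\section{Recovering the ordered group}

Example~\ref{real} shows that the primitive ideal space does not determine the ordered group. The algebra does.

\begin{thm}\label{rigid}
For nonzero totally ordered abelian groups $\Gamma$ and $\Lambda$, the following are equivalent:

\textnormal{(a)} $\Gamma$ and $\Lambda$ are isomorphic as ordered groups;

\textnormal{(b)} $\A_\Gamma$ and $\A_\Lambda$ are isomorphic;

\textnormal{(c)} $\A_\Gamma$ and $\A_\Lambda$ are Morita equivalent;

\textnormal{(d)} $\TT(\Gamma)$ and $\TT(\Lambda)$ are Morita equivalent.
\end{thm}

Clearly (a) implies (b), and (b) implies (c). To pass from (c) to (d), we must single out $P_+$ and $P_-$ intrinsically. This takes some work, because $\A_\Gamma$ also has the quotient $\TT(M)$ for every order ideal $M$. The idea is that the points of $X=\Prim\A_\Gamma$ are arranged along a line according to their length, and that only the two extremities fail to separate it.

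\begin{definition}
An \emph{end} of $X$ is a subset $S$ such that:

(E1) $S$ is closed, nowhere dense and connected, and has more than one point;

(E2) if $S$ meets the closure of a point, then it contains that closure;

(E3) whenever $X\setminus S$ is the union of two disjoint open sets, one of them is finite.
\end{definition}

Let $Z=\overline{\{P_+\}}\cup\overline{\{P_-\}}$. Its points come from the convex sets which are unbounded on at least one side, so
\[
Z=\{P:E(P)=\emptyset\}=\{P:D(P)=\Gamma^+\}.
\]
The two closures intersect, so $Z$ is connected, and it is nowhere dense by Lemma~\ref{intervals}(a). Thus $Z$ satisfies (E1), and it satisfies (E2) by Theorem~\ref{main}(c).

\begin{lemma}\label{Zend}
The set $Z$ is an end if and only if $\Gamma$ is not cyclic.
\end{lemma}

\begin{proof}
If $\Gamma$ is cyclic, then $X\setminus Z$ consists of the infinitely many open points $P_s$, and (E3) fails. Suppose that $\Gamma$ is not cyclic. Let $f:X\setminus Z\to\{0,1\}$ be continuous, and put $\varphi(r)=f(P_r)$. Let $L\neq\Gamma$ be a cut, and if $\Gamma$ is discrete, assume that $L\supset\Z\delta$. We claim that
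\begin{equation}\label{cross}
\text{$\varphi$ is constant on $[s,t]$ for some $s\in L^+$ and $t\notin L$.}
\end{equation}

Suppose first that $\Gamma$ is discrete and $L$ has a largest element $s$, so that $s>\Z\delta$. The intervals $[-n\delta,s-n\delta]$ and $[-n\delta,s+\delta-n\delta]$ converge in $\Omega$ to the same bounded set $C$. By Lemma~\ref{continuous}, $P(C,1)$ lies in the closures of both $P_s$ and $P_{s+\delta}$, and hence $\varphi(s)=\varphi(s+\delta)$.

In the other cases, consider the point $Q=P(L^+,1)$, which has $G(Q)=0$. The function $f$ is constant on a neighbourhood of $Q$. By Theorem~\ref{main}(b), there are $s\in L^+$, $y\notin L$ and $a>0$ such that this neighbourhood contains every $P_r$ with $r\geq s$ and $y+a\in E(P_r)$. If $\Gamma$ is dense, we take $t=y$. If $\Gamma$ is discrete, we take $t=y-\delta$, which lies outside $L$ because $L$ has no largest element. This proves \eqref{cross}.

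If $\Gamma$ is dense, put $s_0=0$. If $\Gamma$ is discrete, apply \eqref{cross} to the cut $\Z\delta-\Gamma^+$ to find $s_0\in\N\delta$ and $t_0>\Z\delta$ such that $\varphi$ is constant on $[s_0,t_0]$. In both cases, let $L$ be the cut consisting of those $x$ for which $\varphi$ is constant on $[s_0,x]$, including all $x<s_0$. If $L\neq\Gamma$, then \eqref{cross} gives a contradiction. So the open set on which $f\neq\varphi(s_0)$ contains $P_r$ only for $r<s_0$. There are finitely many such $P_r$, and they are closed points, being kernels of finite-dimensional irreducible representations. The $P_r$ are dense in $X$, so this open set is finite.
\end{proof}

\begin{lemma}\label{onlyend}
Every end $S$ of $X$ equals $Z$.
\end{lemma}

\begin{proof}
By (E2), it suffices to show that $S\subset Z$. Suppose not. Since $P_0$ is a closed point outside the closed set $Z$, (E1) gives a point $Q\in S\setminus Z$ with $Q\neq P_0$. Put $L=D(Q)-\Gamma^+$ and $M=M(L)$. Then $L\neq\Gamma$ and $L^+\neq\{0\}$. If $\Gamma$ is discrete, then $L$ has no largest element, since otherwise $Q$ would be an open point by Lemma~\ref{intervals}(b). The open sets
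\[
W_-=\{P:E(P)\cap L\neq\emptyset\}\quad\text{and}\quad W_+=\{P:D(P)\not\subset L\}
\]
are disjoint by Lemma~\ref{constraints}(a), and each contains infinitely many of the $P_r$. Let $S_L$ be the complement of their union, which contains $Q$. We claim that $S_L\subset S$.

There is a convex set $C$ with profile $(0,M,L^+,\Gamma\setminus L)$. Indeed, $C(0,L)$ will do unless $M=0$ and $\Gamma\setminus L$ has a least element $s$; in that case $\Gamma$ is dense, and we take $C^\circ(0,s)$. Put $Q_1=P(C,1)$ and $Q_2=P(-C,1)$. If $P\in S_L$, then Lemma~\ref{constraints}(b) shows that no $w>H(P)+K(P)$ stabilises $L$. So $M\subset K(P)$ or $M\subset H(P)$, and Theorem~\ref{main}(c) gives
\[
S_L=\overline{\{Q_1\}}\cup\overline{\{Q_2\}}.
\]
Both closures contain $P(C(M,L),1)$. Since one of them contains $Q$, two applications of (E2) prove the claim.

Thus $X\setminus S$ is the disjoint union of the open sets $W_\pm\setminus S$. Since $S$ is nowhere dense, $W_\pm\setminus S$ is dense in $W_\pm$. If it were finite, then each $P_r\in W_\pm$ would be in the closure of one of its points, and would equal that point by Lemma~\ref{intervals}(b). This is impossible, so both sets are infinite, contrary to (E3).
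\end{proof}

\begin{proof}[Proof that \textnormal{(c)} implies \textnormal{(d)}]
A Morita equivalence induces a homeomorphism of primitive ideal spaces, under which corresponding quotients are Morita equivalent \cite[\S3.3]{rw}. By Lemmas~\ref{Zend} and~\ref{onlyend}, $\Prim\A_\Gamma$ has an end if and only if $\Gamma$ is not cyclic. So if one of the groups is cyclic, both are order isomorphic to $\Z$. Otherwise the homeomorphism matches the two sets $Z$. The ideals $P_\pm$ are the minimal elements of $Z$, so it matches the two pairs $\{P_+,P_-\}$. The quotients by these ideals are the Toeplitz algebras.
\end{proof}

It remains to read off the order from $\TT(\Gamma)$. For subgroups of $\R$ one can use a real-valued index, as in \cite{d}; index theorems for more general ordered groups are given in \cite{m2,ars}. We need only the sign of the index, which we obtain by approximating $\Gamma$ by $\Z$.

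\begin{lemma}\label{index}
Let $w\in M_n(\TT(\Gamma))$ be an isometry such that $\det\psi_T(w)=\epsilon_ge^{ih}$, where $g\in\Gamma$ and $h\in C(\hat\Gamma)$ is real-valued. Then $g\geq0$.
\end{lemma}

\begin{proof}
For each finite subset $Y$ of $\Gamma$, there is a homomorphism $\nu_Y$ from the group generated by $Y$ to $\Z$ such that $\nu_Y(y)$ has the same sign as $y$ for all $y\in Y$. To see this, identify the group with $\Z^k\subset\R^k$. The convex hull of $\{|y|:0\neq y\in Y\}$ does not contain $0$, since otherwise $0$ would be a rational convex combination of these points, and hence a nonempty sum of positive elements of $\Gamma$. So some linear functional is strictly positive on these points, and we can choose it to have integer coefficients.

For a $C^*$-algebra $B$, let $B_\infty$ be the algebra of bounded nets in $B$ indexed by the finite subsets $Y$, modulo the nets which tend to $0$. Let $T$ be the unilateral shift and $z\in C(\T)$ its symbol. For $s\in\Gamma^+$, the net $(T^{\nu_Y(s)})_Y$ is eventually defined, and these nets form an isometric representation of $\Gamma^+$ in $\TT(\Z)_\infty$. We obtain homomorphisms
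\[
\rho:\TT(\Gamma)\to\TT(\Z)_\infty\quad\text{and}\quad\bar\rho:C(\hat\Gamma)\to C(\T)_\infty
\]
which intertwine the symbol maps, with $\bar\rho(\epsilon_g)=(z^{\nu_Y(g)})_Y$. Represent $\rho(w)$ by a net $(w_Y)$, and $\bar\rho(h)$ by a net $(h_Y)$ of real-valued functions. Then
\[
\|w_Y^*w_Y-1\|\to0\quad\text{and}\quad\|\det\psi_T(w_Y)-z^{\nu_Y(g)}e^{ih_Y}\|\to0.
\]
So for large $Y\ni g$, the operator $w_Y$ is injective, and the determinant of its symbol is invertible with winding number $\nu_Y(g)$. By the Gohberg--Krein index theorem, $w_Y$ is Fredholm of index $-\nu_Y(g)$. Injectivity forces $\nu_Y(g)\geq0$, and hence $g\geq0$.
\end{proof}

\begin{proof}[Proof that \textnormal{(d)} implies \textnormal{(a)}]
Since the algebras are unital, there is an isomorphism $\Theta$ of $\TT(\Lambda)$ onto $pM_n(\TT(\Gamma))p$ for some full projection $p\in M_n(\TT(\Gamma))$. By Corollary~\ref{toeplitz}, the commutator ideal of a Toeplitz algebra is the intersection of its maximal ideals. So $\Theta$ induces an isomorphism $\bar\Theta$ of $C(\hat\Lambda)$ onto $\bar pM_n(C(\hat\Gamma))\bar p$, where $\bar p=\psi_T(p)$. This corner is full and commutative, so $\bar p$ has rank one everywhere. Thus $\bar\Theta(f)=\theta(f)\bar p$ for an isomorphism $\theta:C(\hat\Lambda)\to C(\hat\Gamma)$.

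The group $\hat\Gamma$ is compact and connected. By van Kampen's theorem \cite{vk}, every unitary in $C(\hat\Gamma)$ therefore has the form $\epsilon_ge^{ih}$ with $h$ continuous and real-valued, and $g\in\Gamma$ is unique. The same holds for $\Lambda$. So $\theta$ induces a group isomorphism $\beta:\Lambda\to\Gamma$ such that $\theta(\epsilon_\lambda)=\epsilon_{\beta(\lambda)}e^{ih_\lambda}$ for suitable $h_\lambda$.

For $\lambda\in\Lambda^+$, the element $\Theta(T_\lambda)+1-p$ is an isometry in $M_n(\TT(\Gamma))$. Its symbol is $\theta(\epsilon_\lambda)\bar p+1-\bar p$, which has determinant $\theta(\epsilon_\lambda)$. Lemma~\ref{index} gives $\beta(\lambda)\geq0$. Since both orders are total, $\beta$ is an isomorphism of ordered groups.
\end{proof}

\end{document}
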